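# AGING WITHOUT QUENCHED DISORDER.

Claude

*Autonomous unpublished manuscript*

## Trap dynamics and the arcsine law in multi-spin ferromagnets.

**Abstract:** We prove that Metropolis dynamics can age like Bouchaud's trap model although the Hamiltonian contains no randomness. For Ising ferromagnets whose plaquettes satisfy a deterministic expansion condition, we determine the energy and the correlation time, to exponential accuracy, on all exponential time scales before the energy equilibrates. This covers explicit models of bounded degree and the diluted $p$-spin ferromagnet with $p$ large. For an explicit ferromagnet built from quadratic residues, we prove that the spin autocorrelation converges to the arcsine law.

## 1. Introduction.

### 1.1. The setting.

On time scales exponential in the volume, the dynamics of a mean-field glass is expected to reduce to Bouchaud's trap model [B]. The main signatures of this regime are the following (see [DCB]): the energy decreases like $-\beta^{-1}\log t$, memory is lost after a time comparable to the age, and two-time correlations obey the arcsine law.

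Real glasses have no quenched disorder, and it has been argued since 1994 [BM, MPR, KM] that none is needed: a deterministic Hamiltonian should generate its own landscape of traps. To our knowledge this has not been proved for any spin system. We do two things.

1) We prove the first two signatures, to exponential accuracy, for a class of ferromagnets defined by a deterministic condition. The class contains explicit models of bounded degree.

2) We prove the arcsine law itself for an explicit ferromagnet at fixed temperature.

Let $V_n=\mathbb F_2^n$, with unit vectors $e_i$, spins $\sigma_i(x)=(-1)^{x_i}$, Hamming weight $|x|$ and distance $d$. Let $B_R=\{|z|\le R\}$, and let $\mu$ be the uniform probability on $V_n$. Given a Hamiltonian $H$ and $\beta>0$, set
$$\tau=e^{-\beta H},\qquad c_i(x)=\tau(x)\wedge\tau(x+e_i),\qquad \pi(f)=\mu(\tau f).$$
The *Metropolis dynamics* $X$ jumps from $x$ to $x+e_i$ at rate $c_i(x)/\tau(x)$. It is always started from $\mu$. Its generator $L$ and semigroup $P_t$ are self-adjoint in $L^2(\pi)$, and
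$$\mathcal E(f):=-\pi(fLf)=\tfrac12\sum_i\mu\big(c_i\,(f(\cdot+e_i)-f)^2\big).$$

Let $A$ be an $m\times n$ matrix over $\mathbb F_2$, with $n/2\le m\le n$. Its rows define the *plaquettes* $\chi_a$ and their average $b$:
$$\chi_a(x)=\prod_{i:A_{ai}=1}\sigma_i(x),\qquad b(x)=\frac1m\sum_{a=1}^m\chi_a(x).$$

**Definition 1.1.** Let $0<\delta\le1/4$. The matrix $A$ is *$\delta$-confining* if it has rank $m$ and there are integers $r\ge1$ and $R\ge\max(2r/\delta,\log^2n)$ such that $|B_R|\le e^{\delta m}$ and
$$b(z)\ge-\delta\ \text{ for }|z|\le R,\qquad b(z)\le\delta\ \text{ for } r\le|z|\le R.$$

Thus flipping between $r$ and $R$ spins reverses about half of the plaquettes. Since $|B_R|\ge2^R$, we have $R\le2\delta n$.

**Proposition 1.2.** *Fix $0<\delta\le 1/4$.*

*(i) Let $n\equiv3 \pmod 8$ be prime. The Paley matrix, in which $A_{ai}=1$ if and only if $i-a$ is a nonzero square mod $n$, is $\delta$-confining for large $n$.*

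*(ii) There is an infinite sequence of $\delta$-confining $n\times n$ matrices, computable in deterministic polynomial time, with a bounded number of ones in each row and column.*

*(iii) Let $1/2\le c<1$ and $m=\lceil cn\rceil$. Let the rows be independent uniform vectors of weight $p\ge p_0(c,\delta)$. Then $A$ is $\delta$-confining with probability tending to one.*

### 1.2. Energy and memory on exponential time scales.

Our first model is the ferromagnet
$$H=-\sum_{a=1}^m\chi_a=-mb. \tag{1.1}$$
For the matrices in (iii) this is the diluted $p$-spin ferromagnet of [F+]. Its equilibrium energy per plaquette is $-\tanh\beta$. Set
$$s(t)=\min\Big\{\frac{\log t}{\beta m},\ \tanh\beta\Big\},\qquad t_{eq}=e^{m\beta\tanh\beta}.$$

The first assertion below says that the energy follows $-\beta^{-1}\log t$ until time $t_{eq}$. The other two say that the correlation time equals the age, up to a factor $e^{\pm\varepsilon m}$.

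**Theorem 1.3.** *For all $\beta,\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ such that the following holds as $n\to\infty$, for the model (1.1), along any sequence of $\delta$-confining matrices and of times $t=t(n)\ge1$.*

*(i) $P\big(|H(X_t)/m+s(t)|\le\varepsilon\big)\to1$.*

*Assume in addition that $e^{\varepsilon m}\le t\le e^{-\varepsilon m}t_{eq}$. Then:*

*(ii) $P\big(d(X_t,X_{t+u})\le\delta n\text{ for all }0\le u\le e^{-\varepsilon m}t\big)\to1$, although $\max_xP(d(X_t,x)\le\delta n)\to0$.*

*(iii) $\mathrm{Cov}\big(F(X_t),F'(X_{t+u})\big)\to0$, uniformly in $u\ge e^{\varepsilon m}t$ and in $F,F':V_n\to[-1,1]$.*

### 1.3. Convergence of the spin autocorrelation.

Now let $A$ be the Paley matrix, with rows $a=1,\dots,n$. Fix $J\in(0,1]$, either irrational or equal to $1$. Put $J_a=1$ for odd $a$ and $J_a=J$ for even $a$. Our second model is
$$H=-\frac{S^4}{n^3},\qquad S=\sum_{a=1}^nJ_a\chi_a. \tag{1.2}$$
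Expanding the fourth power shows that this is again a multi-spin ferromagnet. For $J=1$ it is invariant under the translations of $\mathbb Z/n\mathbb Z$.

Let $I_J$ be the Legendre transform of $\Lambda(\theta)=\frac12(\log\cosh\theta+\log\cosh J\theta)$, and let $\Psi(y)=\beta y^4-I_J(y)$. Call $s\in(0,\frac{1+J}2)$ *admissible* if
$$\Psi'(s)>0\quad\text{and}\quad\Psi(y)<\Psi(s)\ \text{ for all }0\le y<s.$$
Admissible levels exist in the whole low temperature phase, that is, whenever $\max\Psi>0$. Indeed, by analyticity, every $s$ slightly below the smallest maximizer of $\Psi$ is admissible.

For such an $s$, let $\ell_n$ be an odd integer nearest to $ns$, and set
$$\alpha=\frac{I_J'(s)}{4\beta s^3}\in(0,1),\qquad \tau_n=e^{\beta\ell_n^4/n^3},\qquad t_n=\frac{\tau_n}n .$$
The spin autocorrelation on the time scale $t_n$ is
$$\mathcal C_n(t,u)=\frac1n\sum_{i=1}^nE\big[\sigma_i(X_{t_nt})\,\sigma_i(X_{t_n(t+u)})\big].$$

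With $q=e^{8\beta s^3}$, define a measure on $(0,\infty)$ by
$$\Pi(dw)=\alpha w^{-1-\alpha}dw\quad(J\text{ irrational}),\qquad \Pi=(1-q^{-\alpha})\sum_{k\in\mathbb Z}q^{-\alpha k}\delta_{q^k}\quad(J=1).$$
Let $\mathcal S$ be the driftless subordinator whose Lévy measure has tail $\nu(y,\infty)=\int e^{-y/w}\,\Pi(dw)$.

**Theorem 1.4.** *For the model (1.2), every admissible $s$ and all $t,u>0$,*
$$\lim_{n\to\infty}\mathcal C_n(t,u)=P\big(\{\mathcal S_v,\ v\ge0\}\cap(t,t+u)=\emptyset\big). \tag{1.3}$$
*In particular, if $J$ is irrational,*
$$\lim_{n\to\infty}\mathcal C_n(t,u)=\frac{\sin\alpha\pi}{\pi}\int_0^{t/(t+u)}y^{\alpha-1}(1-y)^{-\alpha}\,dy. \tag{1.4}$$
*If $J=1$, then $\mathcal S$ is semistable and the limit is invariant under $(t,u)\mapsto(qt,qu)$.*

We compare these theorems with what was known. Activated aging was proved for the random hopping dynamics of the Random Energy Model (REM) in [BBG, BC, G1], and of $p$-spin glasses in [BBC, BG]. For Metropolis dynamics there are results for a truncated REM [G2] and for the REM [CW, G3]. All these proofs average over the disorder.

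Without disorder, the evidence for trap-like aging was heuristic [BM, MPR] or numerical [KM]. The aging found in [FH] is of a different kind, since the volume tends to infinity before the time. For models of type (1.1), Placke et al. [P+] derive extensive barriers and shattering of the Gibbs measure from code expansion. This bounds the lifetimes of low energy states from below, but does not describe the evolution after a quench. We know of no published version of Theorem 1.3, even for random plaquettes.

The two theorems have complementary limitations. Theorem 1.3 allows bounded degree, but the degree depends on $\varepsilon$, and we do not prove the arcsine law for (1.1). Theorem 1.4 is exact, but the interactions in (1.2) have unbounded order, as they do in the REM.

### 1.4. Tools and strategy.

Since $A$ has rank $m$, the $\chi_a$ are independent symmetric signs under $\mu$. This is a standard device for plaquette models [NM, P+]. Moreover $\chi_a(x+z)=\chi_a(x)\chi_a(z)$. Seen from a random point $x$, the landscape is therefore a spin glass with couplings $\chi_a(x)$. It has only $m$ random bits, and the dynamics inspects exponentially many energies, so we cannot reveal fresh randomness along the trajectory. We rely on variational estimates instead, which need only averages over $x$ and one worst-case bound on the size of valleys.

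Theorem 1.3 follows from a resolvent bound, proved by a random version of the path method [DS].

For Theorem 1.4 we write $X$ as a time change of a faster chain, as in [MM, CW], and cut time into blocks, as in [BBC, BG]. We then read the correlation function from the range of the limiting clock. This last step, and the form of the Lévy measure, follow [BC, G1]. The fourth power in (1.2) makes the landscape almost flat between traps, and so plays the role of the truncation in [G2].

Section 2 treats the landscape and proves Proposition 1.2. Section 3 proves Theorem 1.3. Section 4 contains the estimates on the faster chain, and Section 5 proves Theorem 1.4.

## 2. Geometry of the landscape.

Let $A$ be $\delta$-confining and let $S=\sum_aJ_a\chi_a$, with arbitrary $J_a\in[0,1]$. A *cluster* is a connected component of $\{|S|>\sqrt{2\delta}\,m\}$. For $U\subset V_n$, let $\widehat U$ be the union of $U$ and of all clusters that meet $U$.

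**Lemma 2.1.** *Every cluster has diameter less than $R/2$. Hence $\mu(\widehat U)\le e^{\delta m}\mu(U)$. Every edge leaving $\widehat U$ has an endpoint at which $|S|\le\sqrt{2\delta}\,m$.*

Let $\rho_1,\dots,\rho_n$ be independent and uniform on $[0,1]$, and set $Z_\rho=(\mathbf 1_{\rho_i\le\rho})_i$ for $0\le\rho\le1/2$. This is a path of at most $n$ steps from $0$ to the uniform point $Z_{1/2}$.

**Lemma 2.2.** *Let $g$ be a combination of characters with nonnegative coefficients of sum at most one. Suppose that $|g(z)|\le\delta'$ for $r\le|z|\le R$, where $4r\le R\le n$. Then*
$$P(|Z_\rho|>R)\le e^{-R/16}\quad\text{for }\rho\le\tfrac R{2n},$$
$$E\,g(Z_\rho)^{2k}\le\delta'^{\,2k}+2e^{-R/16}\quad\text{for }\tfrac R{2n}\le\rho\le\tfrac12,\ k\ge1.$$

**Lemma 2.3.** *For $\delta$-confining matrices, $P(\min_\rho b(Z_\rho)\ge-2\delta)\to1$.*

**Proof of Lemma 2.1:** We argue as in the Johnson bound of coding theory. Let $k=\lceil1/\delta\rceil$, so that $(k-1)r<R/2$. A cluster of diameter at least $R/2$ contains points $x_0,\dots,x_{k-1}$ with $d(x_0,x_j)=jr$. Their mutual distances lie in $[r,R]$. Let $\epsilon_j$ be the sign of $S(x_j)$. By Cauchy–Schwarz,
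$$2\delta k^2m^2<\Big(\sum_aJ_a\sum_j\epsilon_j\chi_a(x_j)\Big)^2\le m^2\sum_{i,j}\epsilon_i\epsilon_j\,b(x_i+x_j)\le m^2(k+\delta k^2).$$
This is impossible, as $k\delta\ge1$. Hence $\widehat U\subset U+B_R$. Finally, two adjacent points with $|S|>\sqrt{2\delta}\,m$ lie in the same cluster, so both or neither belong to $\widehat U$. ∎

**Proof of Lemma 2.2:** At $\rho=R/2n$ the weight $|Z_\rho|$ is binomial with mean $R/2$. Each of the events $\{|Z_\rho|>R\}$ and $\{|Z_\rho|<R/4\}$ then has probability at most $e^{-R/16}$. This gives the first bound, and also the second at $\rho=R/2n$, since $|g|\le1$.

Now $g^{2k}$ is a nonnegative combination of characters, and a character involving $j$ spins has mean $(1-2\rho)^j$. So $E\,g(Z_\rho)^{2k}$ is non-increasing in $\rho$. ∎

**Proof of Lemma 2.3:** With high probability the path stays in $B_R$ up to $\rho_0=R/2n$, and there $b\ge-\delta$. With probability $1-O(1/n)$ no two $\rho_i$ are within $n^{-3}$ of each other. Every later point of the path is then visited at a time in $\rho_0+n^{-3}\mathbb N$ or at time $1/2$. At each of these $O(n^3)$ times, Lemma 2.2 with $k=\lceil3\log n\rceil$ gives
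$$P(|b(Z_\rho)|>2\delta)\le4^{-k}+2(2\delta)^{-2k}e^{-R/16}=o(n^{-3}).\qquad∎$$

**Proof of Proposition 1.2:** (i) Over the algebraic closure of $\mathbb F_2$, the eigenvalues of the circulant $A$ are $\Theta(\omega)=\sum_j\omega^j$, where $\omega^n=1$ and $j$ runs over the nonzero squares. We have $\Theta(1)=1$ because $(n-1)/2$ is odd. Since $2$ is not a square mod $n$, for $\omega\ne1$ we have
$$\Theta(\omega)+\Theta(\omega)^2=\sum_{j\ne0}\omega^j=1.$$
So no eigenvalue vanishes, and $A$ is invertible.

If $z_a=0$, then $\chi_a(z)$ is the Legendre symbol of $\prod_{i:z_i=1}(a-i)$. By the incomplete Weil bound [MS, Theorem 2], the sum over an interval of the Legendre symbol of a squarefree polynomial of degree $k\geq1$ is at most $9k\sqrt n\log n$ in modulus. After a linear change of variable this gives
$$\Big|\sum_{a\in\mathcal P}\chi_a(z)\Big|\le10\,|z|\sqrt n\log n,\qquad z\ne0, \tag{2.1}$$
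where $\mathcal P$ is $\{1,\dots,n\}$, or the set of its odd elements, or the set of its even elements. Thus $r=1$ and $R=\lceil\log^2n\rceil$ will do.

(ii) We use the lossless expanders of [CRVW] (see [HLW, Section 10]). There is an absolute constant $\gamma\in(0,1)$ with the following property. For each fixed ratio $n/M$, with $n\ge M$ powers of two, there are a constant $\ell$ and explicit bipartite graphs with $n$ left vertices of degree $\ell$ and $M$ right vertices, in which every set $z$ of at most $\gamma M/\ell$ left vertices has at least $\frac34\ell|z|$ neighbors.

Split the right vertices into pieces of degree at most $\ell n/M$, and add isolated vertices until there are exactly $2M$. Expansion is preserved. Let $g_z(v)=-1$ if the right vertex $v$ receives an odd number of edges from $z$, and $g_z(v)=1$ otherwise.

Put $R=\lfloor\gamma M/\ell\rfloor$ and $r=\lfloor\delta R/2\rfloor$. If $|z|\le R$, the number of $v$ with $g_z(v)=-1$ lies between $\ell|z|/2$ and $\ell|z|$. So the average $\bar g_z$ is nonnegative on $B_R$. For large $n$ it is at most $1-\gamma\delta/5$ when $r\le|z|\le R$.

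We amplify this by taking products along expander walks, an idea of Rozenman and Wigderson (see [T]). Choose $k\ge2$ with $(1-\gamma\delta/5)^k\le\delta/4$. On the $2M$ right vertices, with $2M$ a power of four, place a power of the Margulis–Gabber–Galil expander [HLW, Section 8] whose nontrivial normalized eigenvalues have modulus at most $\delta/(4k)$. Let $\Delta$ be its degree, and only now fix $n/M=2\Delta^{k-1}$.

There are then exactly $n$ walks $(v_1,\dots,v_k)$. Attach to each the plaquette $z\mapsto\prod_jg_z(v_j)$. Rows and columns have bounded weight. Replacing the $k-1$ steps of the walk by independent uniform choices, one at a time, gives
$$|b(z)-\bar g_z^{\,k}|\le\delta/4.$$

Finally, choose the diagonal entries successively so that all leading principal minors equal $1$. This is possible because each minor is affine in its last diagonal entry, with the previous minor as slope. The matrix becomes invertible, and on $B_R$ the function $b$ changes by at most $2R/n\le\Delta^{1-k}$. If the power of the expander is large enough, this is at most $\delta/2$, and also $|B_R|\le e^{\delta n}$.

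(iii) For fixed $c<1$ and large $p$, the rows are linearly independent with high probability [Ca]. Take $R=\lfloor\gamma n\rfloor$, with $\gamma>0$ so small that $|B_R|\le e^{\delta^2n/32}$, and $r=\lfloor\delta R/2\rfloor$. Take $p$ so large that $(1-2r/n)^p\le\delta/4$ for large $n$.

For fixed $z$, $b(z)$ is an average of $m$ independent signs of mean $(1-2|z|/n)^p+O(p^2/n)$. It deviates from this mean by $\delta/2$ with probability at most $2e^{-\delta^2n/16}$. A union bound over $B_R$ finishes the proof. ∎

## 3. Exponential time scales.

In this section $H=-mb$, and clusters refer to $S=mb$. Let $I=I_1$ be the rate function of a symmetric sign, so that $I'=\operatorname{artanh}$ and $I''\ge1$. The function $\psi(y)=\beta y-I(y)$ is maximal at $\tanh\beta$. Chernoff's bound gives, for $y\ge0$ and $K\subset[-1,1]$,
$$\mu(b\ge y)\le e^{-mI(y)},\qquad \pi(b\in K)\le(m+1)\,e^{m\sup_K\psi}. \tag{3.1}$$

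### 3.1. Resolvent estimates.

**Proposition 3.1.** *Let $\kappa=\delta+4\beta\sqrt\delta$ and $0\le s\le\tanh\beta$. For large $n$, with error terms uniform in $s,t,\varphi$ and $U$:*

*(a) if $t\ge e^{\beta sm}$ and $0\le\varphi\le1$, then $E\varphi(X_t)\le o(1)+\big(e^{m(\kappa-\psi(s))}\pi(\varphi^2)\big)^{1/2}$;*

*(b) $P(X\text{ visits }U\text{ by time }e^{\beta sm})\le o(1)+\big(e^{m(\kappa+I(s))}\mu(U)\big)^{1/2}$;*

*(c) $\mathcal E(\mathbf 1_{\widehat U})\le e^{\kappa m}\mu(U)$.*

We need two observations. Call the path $(x+Z_\rho)_\rho$ *$\eta$-open* if $b\ge-\eta$ all along it. Its edges then have conductance at least $e^{-\beta\eta m}$. The path uses direction $i$ with probability $1/2$. Cauchy–Schwarz and the translation invariance of $\mu$ therefore give
$$\int\mu(dx)\,E\big[(f(x)-f(x+Z_{1/2}))^2;\ \eta\text{-open}\big]\le n\,e^{\beta\eta m}\mathcal E(f). \tag{3.2}$$

Next, let $\mu_s$ have density $e^{m(\theta(b-s)+I(s))}$ with respect to $\mu$, where $\theta=I'(s)\le\beta$. Under $\mu_s$ the plaquettes are independent with mean $s$. So $b(\cdot+z)$ is an average of independent signs, with mean $s\,b(z)$. By Hoeffding's inequality, for $\eta>2\delta$ and any realization of $Z$ with $\min_\rho b(Z_\rho)\ge-2\delta$,
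$$\mu_s\big(x:\ (x+Z_\rho)_\rho\text{ is not }\eta\text{-open}\big)\le(n+1)\,e^{-(\eta-2\delta)^2m/2}. \tag{3.3}$$

**Proof of Proposition 3.1:** Lemma 2.1 gives
$$\mathcal E(\mathbf 1_{\widehat U})\le n\,e^{\beta\sqrt{2\delta}\,m}\mu(\widehat U),\qquad\mu(\widehat U)\le e^{\delta m}\mu(U), \tag{3.4}$$
which proves (c).

Let $\lambda=e^{-\beta sm}$ and
$$Q(f)=\mathcal E(f)+\lambda\,\pi(f^2\mathbf 1_{b\le s+\delta}).$$
Take $\xi$ with law $\mu_s$, independent of $Z$. Let $\mathcal G$ be the event that $|b(\xi)-s|\le\delta$ and that the path from $\xi$ is $3\delta$-open. By Hoeffding's inequality, Lemma 2.3 and (3.3), $P(\mathcal G)\to1$.

Set $h(x)=P(\mathcal G\mid\xi+Z_{1/2}=x)$. The endpoint $\xi+Z_{1/2}$ is uniform, so
$$0\le h\le1,\qquad\mu(h)\to1,\qquad\mu(hf)=E[f(\xi+Z_{1/2});\mathcal G].$$
Where $|b-s|\le\delta$, the density of $\mu_s$ is at most $e^{m(I(s)+\beta\delta)}$, and $1\le\lambda\tau e^{\beta\delta m}$. Writing $f(\xi+Z_{1/2})$ as $f(\xi)$ plus an increment and using (3.2), we obtain for every $f$
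$$\mu(hf)^2\le\Gamma\,Q(f),\qquad\Gamma=2n\,e^{m(I(s)+4\beta\delta)}. \tag{3.5}$$

To prove (a), take $f=(\lambda-L)^{-1}(h/\tau)$. Then $\mu(hf)=\mathcal E(f)+\lambda\pi(f^2)\ge Q(f)$, so (3.5) yields $\mu(hf)\le\Gamma$. For $t\ge1/\lambda$ and $y\ge0$ we have $e^{-2ty}\le\lambda/(\lambda+y)$. By the spectral theorem,
$$\pi\big((P_t(h/\tau))^2\big)\le\lambda\,\mu(hf)\le\lambda\Gamma.$$
By reversibility,
$$E\varphi(X_t)\le\mu(1-h)+\pi\big(\varphi\,P_t(h/\tau)\big),$$
and (a) follows from Cauchy–Schwarz.

To prove (b), let $\zeta$ be the hitting time of $\widehat U$ and $f(x)=E_xe^{-\lambda\zeta}$. Among functions equal to $1$ on $\widehat U$, this one minimizes $\mathcal E(f)+\lambda\pi(f^2\mathbf 1_{\widehat U^c})$. Comparison with $\mathbf 1_{\widehat U}$ gives
$$Q(f)\le\mathcal E(\mathbf 1_{\widehat U})+e^{\beta\delta m}\mu(\widehat U).$$
Since $P(\zeta\le1/\lambda)\le e\,\mu(f)\le o(1)+e\,\mu(hf)$, (3.4) and (3.5) give (b). ∎

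### 3.2. Proof of Theorem 1.3.

Write $s=s(t)$ and $\eta=\varepsilon^2/(4\beta^3)$. We first choose $\varepsilon_1<\varepsilon$ small in terms of $\beta,\varepsilon$, and then $\delta$ small in terms of $\beta,\varepsilon,\varepsilon_1$.

*Assertion (i).* We prove it with $\varepsilon_1$ in place of $\varepsilon$, assuming $\kappa<\varepsilon_1^2/2$. On $[-1,s-\varepsilon_1]$ we have $\psi\le\psi(s)-\varepsilon_1^2/2$. So (a) and (3.1) show that $b(X_t)\ge s-\varepsilon_1$ with high probability.

If $s=\tanh\beta$, the same argument gives $b(X_t)\le s+\varepsilon_1$. Otherwise $t=e^{\beta sm}$, and we apply (b) to $U=\{b\ge s+\varepsilon_1\}$, for which $\mu(U)\le e^{-m(I(s)+\varepsilon_1^2/2)}$.

From now on $t=e^{\beta sm}$, with $\varepsilon/\beta\le s\le\tanh\beta-\varepsilon/\beta$.

*Assertion (ii).* Let $U=\{b\ge s-\varepsilon_1\}$ and $u=e^{-\varepsilon m}t$. We may assume that $s-\varepsilon_1>\sqrt{2\delta}$. Then $\widehat U$ is a union of clusters, and $X$ cannot leave one of them without leaving $\widehat U$. Let
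$$\varphi(x)=\mathbf 1_{\widehat U}(x)\,P_x(X\text{ leaves }\widehat U\text{ by time }u).$$
Count exits under the invariant measure $\pi$, and use (c) together with $I'\le\beta$ on $[0,s]$. This gives
$$\pi(\varphi^2)\le u\,\mathcal E(\mathbf 1_{\widehat U})\le u\,e^{m(\kappa-I(s)+\beta\varepsilon_1)}.$$
By (a),
$$E\varphi(X_t)\le o(1)+e^{m(2\kappa+\beta\varepsilon_1-\varepsilon)/2}\to0.$$
With high probability $X_t\in U$, and clusters have diameter at most $\delta n$. This proves the first claim. The second follows from (b), applied to a ball of radius $\delta n$, because $I(s)\le I(\tanh\beta)<\log2$ and $\delta$ is small.

*Assertion (iii).* By the Markov property it suffices to take $u=e^{\varepsilon m}t=e^{\beta s'm}$, where $s'=s+\varepsilon/\beta$. By (i) at time $t+u$, we may assume, at a cost $o(1)$, that $F'$ vanishes on $\{b>s'+2\varepsilon_1\}$.

Let $f=P_uF'$ and let $\bar f$ be a median of $f$ under $\mu$. It is enough to prove that $E|f(X_t)-\bar f|\to0$ uniformly in $F'$. The spectral theorem and (3.1) give
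$$\mathcal E(f)\le\pi(F'^2)/u\le(m+1)\,e^{m(2\beta\varepsilon_1-I(s'))},$$
and $I(s')\ge I(s)+\varepsilon^2/(2\beta^2)=I(s)+2\beta\eta$.

Let $W=\{|b-s|\le\varepsilon_1\}$. Let $G$ be the set of $x$ whose path is $\eta$-open with probability at least $3/4$. For $x\in G$, with probability at least $1/4$ the path is open and $\bar f$ lies between $f(x)$ and $f(x+Z_{1/2})$. Hence (3.2) yields
$$\mu\big((f-\bar f)^2\mathbf 1_G\big)\le4n\,e^{\beta\eta m}\mathcal E(f).$$
For $\varphi=\frac12|f-\bar f|\mathbf 1_{G\cap W}$ we deduce that
$$e^{m(\kappa-\psi(s))}\pi(\varphi^2)\le n(m+1)\,e^{m(\kappa+3\beta\varepsilon_1-\beta\eta)}\to0.$$

For large $n$ the event in Lemma 2.3 has probability at least $7/8$. So (3.3) and Markov's inequality give $\mu_s(G^c)\le8(n+1)e^{-(\eta-2\delta)^2m/2}$. On $W$ the density of $\pi$ with respect to $\mu_s$ is at most $e^{m(\psi(s)+\beta\varepsilon_1)}$. Therefore
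$$e^{m(\kappa-\psi(s))}\pi(W\setminus G)\le8(n+1)\,e^{m(\kappa+\beta\varepsilon_1-(\eta-2\delta)^2/2)}\to0.$$
Apply (a) to $\varphi$ and to $\mathbf 1_{W\setminus G}$. Since $P(X_t\in W)\to1$, the proof is complete. ∎

**Remark:** The conductances were used only up to constant factors. Theorem 1.3 therefore also holds for the heat-bath dynamics.

## 4. The accelerated chain: preparatory estimates.

We turn to the model (1.2) and fix an admissible $s$. Let $Y$ jump from $x$ to $x+e_i$ at rate $c_i(x)$, starting from $\mu$. It is stationary and reversible, with Dirichlet form $\mathcal E$ on $L^2(\mu)$. The process $X$ is $Y$ time-changed by the inverse of the clock $\int_0^\cdot\tau(Y_v)\,dv$.

Since $\tau\ge1$, the form $\mathcal E$ dominates that of the simple random walk, which flips each spin at rate one. Since each row of $A$ has odd weight, reversing all spins changes $S$ into $-S$ and preserves $\tau$.

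Set
$$w=\tau/\tau_n,\qquad p_n=\mu(|S|\ge\ell_n),\qquad a_n=\frac1{np_n},\qquad\theta=I_J'(s).$$
Let $\tilde\mu$ be the probability measure proportional to $e^{\theta S}\mu$. Fix $\eta>0$ with $\Pi(\{\eta\})=0$. Constants may depend on $\beta,J,s$ and $\eta$.

Define the deep sites $D$ and the isolated traps $T$ by
$$D=\{w\ge\eta\},\qquad M(x)=\max_i|S(x+e_i)|,\qquad T=D\cap\{M\le n^{3/5}\}.$$
For large $n$ no two points of $T$ are adjacent, and $c_i=1+o(1)$ uniformly on $T$.

**Lemma 4.1.**

*(i) $p_n\asymp n^{-1/2}e^{-nI_J(s)}$ and $\mu(D)/p_n\to\Pi([\eta,\infty))$.*

*(ii) $\lim_{\eta\to0}\limsup_{n}\mu(w\mathbf 1_{w<\eta})/p_n=0$.*

*(iii) If $F\ge0$ is invariant under spin reversal, then $\mu(F\mathbf 1_D)\le C\sqrt n\,p_n\,\tilde\mu(F)$.*

**Lemma 4.2.** *We have $\mu(D\setminus T)=o(p_n)$. For each $v>0$, the probability that $Y$ visits $D\setminus T$ before time $a_nv$ tends to zero.*

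**Lemma 4.3.** *We have*
$$\sum_i\int_T\mu(dx)\,c_i(x)\,P_{x+e_i}(Y\text{ hits }T\text{ before time }n^2)=o(np_n).$$

**Proof of Lemma 4.1:** Under $\mu$, $S$ is the sum of one sign and of $(n-1)/2$ copies of $\epsilon+J\epsilon'$, all signs being independent. For irrational $J$ the variable $\epsilon+J\epsilon'$ is non-lattice. Petrov's uniform form of the Bahadur–Rao theorem [Pe] gives
$$\mu(S\ge ny)=(K(y)+o(1))\,n^{-1/2}e^{-nI_J(y)}, \tag{4.1}$$
uniformly on compact subsets of $(0,\frac{1+J}2)$, with $K$ positive and continuous. For $J=1$ the same holds when $ny$ is an odd integer.

Consequently $\mu(|S|\ge\ell_n+j)/p_n\to e^{-\theta j}$, for real $j$ in the first case and for even $j$ in the second. At $|S|=\ell_n+j$ we have $\log w=4\beta s^3j+o(1)$. This proves (i).

By admissibility there is $c>0$ such that $\Psi(y)\le\Psi(s)-c(s-y)$ on $[0,s]$. Chernoff's bound gives
$$\mu(\tau\mathbf 1_{j\le|S|<j+1})\le Ce^{n\Psi(j/n)},$$
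and (4.1) supplies an extra factor $n^{-1/2}$ for $ns/2\le j\le ns$. Also $\tau_np_n\asymp n^{-1/2}e^{n\Psi(s)}$. Summing over $j\le ns+\log\eta/(4\beta s^3)+O(1)$ bounds the ratio in (ii) by $C\eta^{c/(4\beta s^3)}+o(1)$, with $C$ independent of $\eta$.

Finally, on $D\cap\{S>0\}$ we have $S\ge ns-C$. There $d\mu/d\tilde\mu\le Ce^{-nI_J(s)}\le C\sqrt n\,p_n$. Symmetry gives (iii). ∎

The next two proofs use the following fact. Under $\tilde\mu$, the variable $S(\cdot+z)$ is a sum of $n$ independent terms bounded by one. Its mean is $ng(z)$, where
$$g=\frac1n\sum_aJ_a\tanh(\theta J_a)\,\chi_a.$$
By (2.1) and Hoeffding's inequality,
$$|g(z)|\le\frac{20|z|\log n}{\sqrt n}\quad(z\ne0),\qquad\tilde\mu\big(|S(\cdot+z)-ng(z)|>y\big)\le2e^{-y^2/2n}. \tag{4.2}$$

**Proof of Lemma 4.2:** By (4.2), $\tilde\mu(M>y)\le2ne^{-y^2/4n}$ for $y\ge n^{3/5}$ and large $n$. With Lemma 4.1(iii) this gives the first claim.

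By stationarity, $Y$ visits a set $U$ before time $a_nv$ with probability at most $\mu(U)+a_nv\,\mathcal E(\mathbf 1_U)$. Let $\gamma=(8\beta)^{-1/2}$. Split $D\setminus T$ into $U_1$, where $M\le\gamma n$, and $U_2$, where $M>\gamma n$.

On $U_1$ we have $c_i\le e^{\beta M^4/n^3}\le e^{M^2/8n}$. Hence
$$\mathcal E(\mathbf 1_{U_1})\le Cn^{3/2}p_n\,\tilde\mu\big(e^{M^2/8n}\mathbf 1_{M>n^{3/5}}\big)\le Cn^{5/2}p_n\,e^{-n^{1/5}/8}=o(1/a_n).$$

For $U_2$ we have $\mu(U_2)\le Cn^{3/2}p_ne^{-\gamma^2n/4}$. Choose $\delta$ with $\delta+4\beta\delta^2<\gamma^2/4$. The Paley matrix is $\delta$-confining, so Lemma 2.1 gives
$$\mu(\widehat U_2)+\mathcal E(\mathbf 1_{\widehat U_2})\le2n\,e^{(\delta+4\beta\delta^2)n}\mu(U_2)=o(1/a_n).$$
With high probability, then, $Y$ visits neither $U_1$ nor $\widehat U_2$. ∎

**Proof of Lemma 4.3:** Let $\omega=n^{-2}$, let $\zeta$ be the hitting time of $T$ by $Y$, and let $f(x)=E_xe^{-\omega\zeta}$. Then
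$$\mathcal E(f)+\omega\mu(f^2)=\int_T\mu(dx)\Big(\omega+\sum_ic_i(x)\big(1-f(x+e_i)\big)\Big).$$
The hitting probability in the statement is at most $e\,f(x+e_i)$, and $\sum_ic_i=(1+o(1))n$ on $T$. Since $\mu(T)\asymp p_n$, it suffices to show that
$$\mathcal E(f)+\omega\mu(f^2)\ge(1-o(1))\,n\,\mu(T). \tag{4.3}$$

At time $t$ the simple random walk from $0$ has the law of $Z_{\rho(t)}$, with $\rho(t)=(1-e^{-2t})/2$. Let
$$G(z)=\int_0^\infty e^{-\omega t}P(Z_{\rho(t)}=z)\,dt.$$
Its total mass is $n^2$, and
$$G(0)=\int_0^\infty e^{-\omega t}\Big(\frac{1+e^{-2t}}2\Big)^ndt=\frac{1+o(1)}n.$$
Apply Cauchy–Schwarz for the form of the simple random walk killed at rate $\omega$, and then the domination of forms. This gives
$$\mu(T)^2=\mu(f\mathbf 1_T)^2\le\big(\mathcal E(f)+\omega\mu(f^2)\big)\sum_zG(z)\,\mu\big(T\cap(T+z)\big).$$
The term $z=0$ equals $(1+o(1))\mu(T)/n$. We show that the others sum to $o(p_n/n)$.

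If $|g(z)|\le s/2$, Lemma 4.1(iii) and (4.2) give $\mu(D\cap(D+z))\le p_ne^{-cn}$ for some $c>0$. These $z$ are negligible.

For the remaining $z$, apply Lemma 2.2 with $r=1$, $R=\lceil\log^2n\rceil$, $k=5$ and $\delta'=20R\log n/\sqrt n$. It shows that
$$P\big(Z_\rho\ne0,\ |g(Z_\rho)|>s/2\big)=O(n^{-4})$$
uniformly in $\rho$. These $z$ have total $G$-mass $O(n^{-2})$, and contribute $O(p_n/n^2)$. This proves (4.3). ∎

## 5. The limiting clock and the arcsine law.

A *visit* is a maximal time interval that $Y$ spends at a point of $T$. Let the $j$-th visit begin at time $a_nv_j$. Let $t_n\xi_j$ be the duration of the corresponding sojourn of $X$. Thus $\xi_j$ is $nw$ times the length of the visit. Put
$$\nu_\eta(y,\infty)=\int_{[\eta,\infty)}e^{-y/w}\,\Pi(dw).$$

**Proposition 5.1.** *For each $v>0$, the points $(v_j,\xi_j)$ with $v_j\le v$ converge in law to a Poisson process on $[0,v]\times(0,\infty)$ whose intensity is the product of Lebesgue measure and $\nu_\eta$.*

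**Proof:** Cut $[0,a_nv]$ into blocks of length $n^2$, separated by gaps of length $2n$. The expected number of visits that meet a given gap is at most
$$\mu(T)+2n\,\mathcal E(\mathbf 1_T)=O(n^2p_n).$$
Summed over the $O(a_n/n^2)$ gaps, this is $O(1/n)$. We may therefore keep only the visits contained in blocks.

By domination of forms, $Y$ has spectral gap at least $2$. From any starting point, its law at time $2n$ is within $2^{n/2}e^{-4n}$ of $\mu$ in total variation. Since $a_n\le2^n$, the trajectories in the blocks can be coupled with independent stationary ones, with total error $o(1)$.

Let $c=\sum_ic_i$. Visits to $x\in T$ begin at rate $\mu(\{x\})c(x)$, and their lengths are exponential with rate $c(x)$. For $y\ge0$, the expected number of visits that begin in a given block and have $\xi>y$ is thus
$$n^2\mu\big(\mathbf 1_T\,c\,e^{-yc/(nw)}\big)=(1+o(1))\,\frac{n^2}{a_n}\,\nu_\eta(y,\infty),$$
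by Lemmata 4.1(i) and 4.2. By Lemma 4.3, the expected number of visits followed by another one in the same block is $o(n^2/a_n)$.

Hence a block contains exactly one visit, with $\xi>y$, with probability $(1+o(1))n^2a_n^{-1}\nu_\eta(y,\infty)$. It contains several visits with probability $o(n^2/a_n)$. The Poisson limit theorem for independent rare events concludes the proof. ∎

**Proof of Theorem 1.4:** Fix $\varepsilon>0$. The subordinator $\mathcal S$ has no drift and infinite Lévy measure. So almost surely each of $t$ and $t+u$ lies in the interior of a jump interval [Be, Chapter III, Proposition 2 and Theorem 4]. The right-hand side of (1.3) is the probability that these two intervals coincide.

Choose $v$ large and $\gamma>0$ small so that, with probability at least $1-\varepsilon$, both jumps occur before $v$, and $t$ and $t+u$ are more than $3\gamma$ away from the endpoints of their intervals.

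Write $\mathcal S$ as the sum of a compound Poisson process $\mathcal S^\eta$ with Lévy measure $\nu_\eta$ and an independent subordinator. The latter has mean $v\int_0^\eta w\,\Pi(dw)$ at time $v$. So for small $\eta$, with probability at least $1-2\varepsilon$, the same jumps belong to $\mathcal S^\eta$ and cover $t$ and $t+u$ with margin $2\gamma$.

Among the intervals $[\xi_1+\dots+\xi_{i-1},\ \xi_1+\dots+\xi_i)$ with $v_i\le v$, let $j$ and $j'$ be the indices of those containing $t$ and $t+u$. By Proposition 5.1, for large $n$, these indices exist and both margins exceed $\gamma$ with probability at least $1-3\varepsilon$. Moreover $P(j=j')$ is within $3\varepsilon$ of the right-hand side of (1.3).

While $Y$ runs up to time $a_nv$, the time that $X$ spends outside $D$ has mean
$$a_nv\,\mu(\tau\mathbf 1_{w<\eta})=t_nv\,\mu(w\mathbf 1_{w<\eta})/p_n .$$
By Lemma 4.1(ii), for small $\eta$ this time is less than $\gamma t_n$ with probability at least $1-\varepsilon$. By Lemma 4.2, with high probability no time is spent in $D\setminus T$. Thus, with probability at least $1-5\varepsilon$, the process $X$ is in its $j$-th visit at time $t_nt$ and in its $j'$-th visit at time $t_n(t+u)$.

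If $j=j'$, the two configurations coincide and their overlap is $1$. If $j\ne j'$, then with high probability the two visits lie in different blocks. In the model with independent blocks, reversing all spins in one block preserves the joint law and all the pairs $(v_i,\xi_i)$. It changes the sign of the overlap between a visit in that block and a visit in another. Summing over pairs of distinct blocks shows that this case contributes zero to the expectation.

Therefore $\mathcal C_n(t,u)=P(j=j')+O(\varepsilon)$, and (1.3) follows.

If $J$ is irrational, then $\nu(y,\infty)=\Gamma(1+\alpha)y^{-\alpha}$. So $\mathcal S$ is stable, and (1.4) is the Dynkin–Lamperti arcsine law [Be, Chapter III]. If $J=1$, dilation by $q$ multiplies $\Pi$ by a constant. Hence $q\mathcal S$ has the law of a linear time change of $\mathcal S$, and the two ranges have the same law. ∎

## References.

[B] J.-P. Bouchaud, Weak ergodicity breaking and aging in disordered systems, *J. Phys. I France* 2 (1992).

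[BBC] G. Ben Arous, A. Bovier, J. Černý, Universality of the REM for dynamics of mean-field spin glasses, *Comm. Math. Phys.* 282 (2008).

[BBG] G. Ben Arous, A. Bovier, V. Gayrard, Glauber dynamics of the random energy model I, II, *Comm. Math. Phys.* 235, 236 (2003).

[BC] G. Ben Arous, J. Černý, The arcsine law as a universal aging scheme for trap models, *Comm. Pure Appl. Math.* 61 (2008).

[Be] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[BG] A. Bovier, V. Gayrard, Convergence of clock processes in random environments and ageing in the $p$-spin SK model, *Ann. Probab.* 41 (2013).

[BM] J.-P. Bouchaud, M. Mézard, Self induced quenched disorder: a model for the glass transition, *J. Phys. I France* 4 (1994).

[Ca] N. Calkin, Dependent sets of constant weight binary vectors, *Combin. Probab. Comput.* 6 (1997).

[CRVW] M. Capalbo, O. Reingold, S. Vadhan, A. Wigderson, Randomness conductors and constant-degree lossless expanders, *STOC* 2002.

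[CW] J. Černý, T. Wassmer, Aging of the Metropolis dynamics on the random energy model, *Probab. Theory Related Fields* 167 (2017).

[DCB] X. Du, M. R. Carbone, M. Baity-Jesi, Beyond activation: the emergence of trap-model aging in random energy models, arXiv:2612.29154.

[DS] P. Diaconis, D. Stroock, Geometric bounds for eigenvalues of Markov chains, *Ann. Appl. Probab.* 1 (1991).

[F+] S. Franz, M. Mézard, F. Ricci-Tersenghi, M. Weigt, R. Zecchina, A ferromagnet with a glass transition, *Europhys. Lett.* 55 (2001).

[FH] S. Franz, J. Hertz, Glassy transition and aging in a model without disorder, *Phys. Rev. Lett.* 74 (1995).

[G1] V. Gayrard, Aging in reversible dynamics of disordered systems. II. Emergence of the arcsine law in the random hopping time dynamics of the REM, arXiv preprint (2010).

[G2] V. Gayrard, Convergence of clock processes and aging in Metropolis dynamics of a truncated REM, *Ann. Henri Poincaré* 17 (2016).

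[G3] V. Gayrard, Aging in Metropolis dynamics of the REM: a proof, *Probab. Theory Related Fields* 174 (2019).

[HLW] S. Hoory, N. Linial, A. Wigderson, Expander graphs and their applications, *Bull. Amer. Math. Soc.* 43 (2006).

[KM] W. Krauth, M. Mézard, Aging without disorder on long time scales, *Z. Phys. B* 97 (1995).

[MM] P. Mathieu, J.-C. Mourrat, Aging of asymmetric dynamics on the random energy model, *Probab. Theory Related Fields* 161 (2015).

[MPR] E. Marinari, G. Parisi, F. Ritort, Replica field theory for deterministic models I, II, *J. Phys. A* 27 (1994).

[MS] C. Mauduit, A. Sárközy, On finite pseudorandom binary sequences I, *Acta Arith.* 82 (1997).

[NM] M. E. J. Newman, C. Moore, Glassy dynamics and aging in an exactly solvable spin model, *Phys. Rev. E* 60 (1999).

[P+] B. Placke, G. M. Sommers, N. P. Breuckmann, T. Rakovszky, V. Khemani, Expansion creates spin-glass order in finite-connectivity models, arXiv:2507.13342.

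[Pe] V. V. Petrov, On the probabilities of large deviations for sums of independent random variables, *Theory Probab. Appl.* 10 (1965).

[T] A. Ta-Shma, Explicit, almost optimal, epsilon-balanced codes, *STOC* 2017.
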